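\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\cone}{cone}
\newcommand{\Hb}{\Hom^{\bullet}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{On the gluings of spherical functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

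\begin{abstract}
F. Barbacovi showed that two spherical functors with the same target can be glued, along a particular bimodule, to a spherical functor whose twist is the composition of their twists. We determine all the bimodules along which they glue to a spherical functor, and prove that the twist is always the composition. This follows from a three-out-of-four property for arbitrary gluings.

We show that the converse of Barbacovi's theorem holds for a given target exactly when its category of perfect modules has no fully faithful dg-endofunctors other than equivalences. For three or more functors we give a criterion in terms of pairs, and show that the twist around a spherical gluing need no longer be the composition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Segal \cite{Seg18}, each autoequivalence of an enhanced triangulated category is the twist around some spherical functor. This functor is far from unique. When the autoequivalence is a composition of twists, one would like to assemble it from the functors that give the factors.

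Take for instance two spherical objects $E_1,E_2$ on a smooth projective variety $X$. A map of complexes $\theta\colon V\to\RHom_X(E_2,E_1)$ makes $E_1\oplus E_2$ a module over the Kronecker dg-algebra $R=k\oplus V\oplus k$, and so defines a functor $\D(R)\to\D_{\mathrm{qc}}(X)$. Barbacovi \cite{Bar20} proved that for $\theta=\id$ this functor is spherical, with twist $t_{E_2}\circ t_{E_1}$. One may ask which other $\theta$ give spherical functors, what their twists are, and whether sphericity passes back from the glued functor to its pieces.

We study these questions for arbitrary functors. Let $\cA,\cB,\cC$ be small dg-categories over a field $k$, and let $M\in\D(\cA\text{-}\cC)$ and $N\in\D(\cB\text{-}\cC)$ be $\cC$-perfect bimodules. A \emph{gluing} of $M$ and $N$ is an $\cA$-$\cB$ bimodule $\varphi$ together with a morphism
\[
\theta\colon\varphi\to\RHom_{\cC}(N,M).
\]
It defines a bimodule $P=(M\ \ N)^t\in\D((\cB\sqcup_\varphi\cA)\text{-}\cC)$, and every bimodule over such an upper triangular category with components $M,N$ is of this form. We call $K=\cone(\theta)[-1]$ the \emph{defect}, and we call the gluing \emph{canonical} if $K\simeq0$. An $\cA$-$\cB$ bimodule $K$ is \emph{invisible} if
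\[
K\otimes_{\cB}N\simeq0\qquad\text{and}\qquad M^\vee\otimes_{\cA}K\simeq0 .
\]
Here $M^\vee=\RHom_{\cC}(M,\cC)$, and all tensor products are derived. Our main result reads as follows.

\begin{thm}[Theorem \ref{main}]
For any gluing of $M$ and $N$, any three of the following conditions imply the fourth:
\begin{enumerate}
\item $M$ is spherical;
\item $N$ is spherical;
\item $P$ is spherical;
\item the defect $K$ is invisible.
\end{enumerate}
When they hold, $\varphi\simeq\RHom_{\cC}(N,M)\oplus K$ with $\theta$ the projection, the twist is $t_P\simeq t_N\circ t_M$, and the cotwist has components
\[
C_P=\begin{pmatrix}C_M&K\\ \RHom_{\cC}(M,N)[-1]&C_N\end{pmatrix}.
\]
The formula for the twist already follows from \textup{(3)} and any one other condition.
\end{thm}

\begin{rmk}
The main theorem of \cite{Bar20} is the implication $(1),(2),(4)\Rightarrow(3)$ for $K=0$, together with the two formulas. It was extended to any number of functors by Kapranov, Soibelman and Soukhanov \cite[\S3.5]{KSS20}, and to an $(\infty,2)$-categorical construction compatible with braid group actions by Okitani \cite[\S5]{Oki26}. In the opposite direction, Halpern-Leistner and Shipman \cite[Theorem 4.14]{HLS16} deduce (1), (2) and the formula for the twist from (3), provided that $\langle c_P\D(\cA),\D(\cB)\rangle$ is a semiorthogonal decomposition. This hypothesis forces $K=0$, so all of these results concern the canonical gluing. For decompositions of the target rather than the source, see \cite{HM20,Zha26}.
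\end{rmk}

In particular, we obtain a classification.

\begin{cor}[Corollary \ref{classification}]
The spherical gluings of two spherical bimodules correspond bijectively to the invisible bimodules. The canonical gluing is the only one if and only if at least one of the two functors is conservative.
\end{cor}

There are two natural ways in which one might hope to strengthen the theorem. The first is that (3) and (4) should imply (1) and (2), which would be a full converse to \cite{Bar20}. This is false, and we can say exactly for which targets. Call $\cC$ \emph{co-Hopfian} if every fully faithful tensor functor $\D(\cC)\to\D(\cC)$ that preserves compactness is an equivalence.

\begin{thm}[Theorem \ref{converse}]
Conditions \textup{(3)} and \textup{(4)} imply \textup{(1)} and \textup{(2)} if one of $\cA,\cB,\cC$ is co-Hopfian. If $\cC$ is not co-Hopfian, there are two non-spherical functors to $\D(\cC)$ whose canonical gluing is spherical.
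\end{thm}

The second hope is that the theorem extends to $n$ functors. We prove in Theorem \ref{many} that a gluing of $n$ spherical functors is spherical, with the expected twist, as soon as its restriction to each pair is spherical. We also prove that a conservative spherical gluing of them has no defects. Some hypothesis of this kind is needed. For $n=3$ the twist around a spherical gluing can differ from the composition (Example \ref{blowup}), and for $n=12$ it can lie outside the group generated by the factors (Example \ref{halphen}). We do not classify all spherical gluings for $n\geq3$.

\section{Generalities}

We fix notation and put the definition of a spherical functor in a form suited to gluing. We write $\Hb(x,y)=\bigoplus_n\Hom(x,y[n])$. A functor is \emph{continuous} if it preserves direct sums, and \emph{conservative} if it kills no non-zero object.

\subsection{Modules over dg-categories}

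A bimodule $M\in\D(\cA\text{-}\cC)$ gives a \emph{tensor functor} $f=-\otimes_{\cA}M\colon\D(\cA)\to\D(\cC)$. Morphisms and triangles of tensor functors are always taken in the derived category of bimodules. Composition is exact in each variable. Vanishing of a tensor functor, and invertibility of a morphism of tensor functors, can be checked on objects.

The functor $f$ always has a right adjoint $f^R$. It is a tensor functor, given by $M^\vee$, if and only if $M$ is $\cC$-perfect. A left adjoint $f^L$ exists if and only if $M$ is $\cA$-perfect, and it is then a tensor functor. In both cases the unit and counit are morphisms of bimodules satisfying the triangle identities; see \cite[\S2]{AL17} and \cite[Theorem 4.1]{AL20}. A left adjoint of a continuous functor preserves compactness.

\subsection{Gluing of dg-categories}\label{gluing}

For an $\cA$-$\cB$ bimodule $\varphi$, let $\cR=\cB\sqcup_\varphi\cA$ be the dg-category $\left(\begin{smallmatrix}\cA&\varphi\\0&\cB\end{smallmatrix}\right)$. A right $\cR$-module is a pair $F=(F_{\cA},F_{\cB})$ with a map $F_{\cA}\otimes_{\cA}\varphi\to F_{\cB}$. We use the tensor functors
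\begin{gather*}
a(x)=(x,x\otimes_{\cA}\varphi),\qquad a^R(F)=F_{\cA},\qquad a_*(x)=(x,0),\\
b^L(F)=\cone(F_{\cA}\otimes_{\cA}\varphi\to F_{\cB}),\qquad b(x)=(0,x),\qquad b^R(F)=F_{\cB}.
\end{gather*}
We have $a\dashv a^R\dashv a_*$ and $b^L\dashv b\dashv b^R$. The functors $a,a_*,b$ are fully faithful, $a^Rb=0$, and $b^Ra$ is given by $\varphi$. Units and counits form triangles
\begin{equation}\label{sod}
aa^R\to\id\xrightarrow{\ \pi\ }bb^L,\qquad\qquad bb^R\to\id\to a_*a^R ,
\end{equation}
see \cite[\S4]{KL15} and \cite[\S\S2.6--2.7]{Bar20}. The second triangle shows that
\begin{equation}\label{restrict}
a^R\colon\Hb(w,z)\to\Hb(a^Rw,a^Rz)\ \text{ is bijective}\iff\Hb(w,bb^Rz)=0 .
\end{equation}

A gluing $\theta$ corresponds by adjunction to a morphism $\varphi\otimes_{\cB}N\to M$. After choosing h-projective models, this is the structure morphism of the $\cR$-$\cC$ bimodule $P$, which is $\cC$-perfect because $M$ and $N$ are. An isomorphism of gluings is an isomorphism in $\D(\cA\text{-}\cB)$ commuting with the maps $\theta$.

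\subsection{Spherical functors}

Let $M$ be $\cC$-perfect, with functor $f$. Its twist $t_f=t_M$ and cotwist $c_f=c_M$ are defined by the triangles
\[
t_f[-1]\xrightarrow{\partial}ff^R\xrightarrow{\varepsilon}\id\to t_f,\qquad\quad
c_f\to\id\xrightarrow{\eta}f^Rf\xrightarrow{\sigma}c_f[1].
\]
We write $C_M$ for the bimodule of $c_f$. We call $M$, or $f$, \emph{spherical} if $M$ is also $\cA$-perfect and the following hold:
\begin{itemize}
\item[(S1)] $t_f$ is an equivalence;
\item[(S2)] $c_f$ is an equivalence;
\item[(S3)] $f^Lt_f[-1]\to f^Lff^R\to f^R$ is an isomorphism;
\item[(S4)] $f^R\to f^Rff^L\to c_ff^L[1]$ is an isomorphism.
\end{itemize}

\begin{thm}[{\cite[Theorem 5.1]{AL17}}]\label{AL}
For a bimodule that is perfect on both sides, any two of \textup{(S1)--(S4)} imply the others.
\end{thm}

We will not know in advance that our functors have left adjoints, so we restate (S3) without them. The resulting condition is a variant of one half of Kuznetsov's definition of sphericity \cite[\S2]{Kuz19}. For $y\in\D(\cC)$ and $x\in\D(\cA)$, consider
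\begin{align*}
\alpha_f&\colon\Hb(y,fx)\to\Hb(f^Ry,c_fx[1]),&u&\mapsto\sigma\circ f^R(u),\\
\beta_f&\colon\Hb(f^Ry,x)\to\Hb(t_fy[-1],fx),&v&\mapsto f(v)\circ\partial,\\
\mu_f&\colon\Hb(y,fx)\oplus\Hb(f^Ry,x)\to\Hb(ff^Ry,fx),&(u,v)&\mapsto u\circ\varepsilon+f(v).
\end{align*}

\begin{lem}\label{threemaps}
For fixed $(y,x)$, if one of $\alpha_f,\beta_f,\mu_f$ is bijective, so are the other two.
\end{lem}

\begin{proof}
The space $H=\Hb(ff^Ry,fx)\simeq\Hb(f^Ry,f^Rfx)$ is the middle term of two long exact sequences
\begin{gather*}
\Hb(y,fx)\xrightarrow{i_1}H\xrightarrow{q_1}\Hb(t_fy[-1],fx),\\
\Hb(f^Ry,x)\xrightarrow{i_2}H\xrightarrow{q_2}\Hb(f^Ry,c_fx[1]),
\end{gather*}
and $\alpha_f=q_2i_1$, $\beta_f=q_1i_2$, $\mu_f=(i_1,i_2)$. If one of these three maps is bijective, then in each sequence either $i_j$ is injective or $q_j$ is surjective. Hence both sequences are short exact. Each of the three conditions then says that the images of $i_1$ and $i_2$ are complementary.
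\end{proof}

\begin{dfn}
We say that $f$ is \emph{balanced at $(y,x)$} if these maps are bijective, and \emph{balanced} if this holds for all $(y,x)$.
\end{dfn}

By the five lemma, for fixed $y$ the objects $x$ such that $f$ is balanced at $(y,x)$ form a triangulated subcategory.

\begin{lem}\label{criterion}
The functor $f$ is spherical if and only if it is balanced and at least one of $t_f,c_f$ is an equivalence.
\end{lem}

\begin{proof}
If $f^L$ exists, adjunction identifies $\beta_f$ with precomposition with the morphism in (S3). So in this case $f$ is balanced if and only if (S3) holds. By Theorem \ref{AL}, it remains to see that the stated conditions provide a left adjoint. If $t_f$ is an equivalence, $\beta_f$ shows that $f^Rt_f^{-1}[1]$ is one. If $c_f$ is an equivalence, $\alpha_f$ shows that $c_f^{-1}f^R[-1]$ is one.
\end{proof}

The next lemma is known in substance, compare \cite{Add16,AL17,Mea16}. We need it when only one of the four conditions is available.

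\begin{lem}\label{onesided}
Let $M$ be perfect on both sides and satisfy \textup{(S4)}. Then $t_f$ and $c_f$ have left adjoints, which are fully faithful tensor functors preserving compactness.
\end{lem}

\begin{proof}
Define $t'$ and $c'$ by the triangles
\[
ff^L[-1]\xrightarrow{d}t'\to\id\to ff^L,\qquad\quad f^Lf\xrightarrow{\varepsilon'}\id\to c'.
\]
They are left adjoint to $t_f$ and $c_f$ by \cite[Proposition 5.3]{AL17}, so they preserve compactness. If $L\dashv R$ and there is any isomorphism $RL\simeq\id$, then $L$ is fully faithful \cite[Lemma A1.1.1]{Joh02}. It therefore suffices to prove $t_ft'\simeq\id$ and $c_fc'\simeq\id$.

The triangles $f^R\to f^Rff^L\to f^Rt'[1]$ and $f^L\to f^Rff^L\to c_ff^L[1]$ have the same middle term. By (S4) and the argument of Lemma \ref{threemaps}, the morphism
\[
\gamma=f^Rd\circ\eta f^L[-1]\colon f^L[-1]\to f^Rt'
\]
is invertible. The triangle identity gives $\varepsilon t'\circ f\gamma=d$. Hence $t_ft'\simeq\cone(d)\simeq\id$.

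Likewise, under the isomorphism $f^Rf[-1]\simeq c_ff^Lf$ given by (S4), the map $c_f\varepsilon'$ becomes $\sigma[-1]$. Hence $c_fc'\simeq\cone(\sigma[-1])\simeq\id$.
\end{proof}

\section{Gluing spherical functors}

Fix $\cC$-perfect bimodules $M,N$ and a gluing $(\varphi,\theta)$. We write $f,g,p,\kappa$ for the tensor functors of $M,N,P,K$. Thus
\[
f=pa,\qquad g=pb,\qquad f^R=a^Rp^R,\qquad g^R=b^Rp^R,\qquad\theta=b^R\eta_pa,
\]
and $K$ is invisible if and only if $g\kappa=0$ and $\kappa f^R=0$.

\begin{thm}\label{main}
Any three of the following conditions imply the fourth:
\begin{enumerate}
\item $f$ is spherical;
\item $g$ is spherical;
\item $p$ is spherical;
\item $g\kappa=0$ and $\kappa f^R=0$.
\end{enumerate}
When they hold, $\theta$ is a split epimorphism, $t_p\simeq t_gt_f$, and the cotwist is given by \eqref{matrix}. The isomorphism $t_p\simeq t_gt_f$ already follows from \textup{(3)} and any one other condition.
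\end{thm}

Before proving the theorem we derive the classification.

\begin{cor}\label{classification}
Let $M$ and $N$ be spherical. Sending $K$ to the projection
\[
\RHom_{\cC}(N,M)\oplus K\to\RHom_{\cC}(N,M)
\]
is a bijection from isomorphism classes of invisible bimodules to isomorphism classes of spherical gluings. Non-zero invisible bimodules exist if and only if neither $f$ nor $g$ is conservative.
\end{cor}

\begin{proof}
The displayed gluing has defect $K$, so the map is injective. It is well defined and surjective by Theorem \ref{main}.

Let $K$ be invisible. If $g$ is conservative, then $g\kappa=0$ gives $\kappa=0$. By (S1) and (S3) we also have $\kappa f^L=0$, and taking right adjoints gives $f\kappa^R=0$. So if $f$ is conservative, then $\kappa^R=0$ and again $\kappa=0$.

Conversely, suppose $fx=0$ and $gz=0$ with $x,z\neq0$. Put $K=x^*\otimes_kz$, where $x^*$ is the $k$-linear dual. Then $K\neq0$ and $K\otimes_{\cB}N\simeq0$. For compact $y$, the module $f^Ry\simeq f^Lt_fy[-1]$ is compact, so
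\[
f^Ry\otimes_{\cA}x^*\simeq\RHom(f^Ry,x)^*\simeq\RHom(t_fy[-1],fx)^*=0 .
\]
Hence $M^\vee\otimes_{\cA}K\simeq0$.
\end{proof}

To prove the theorem we test whether $p$ is balanced on the two components separately. On the image of $b$ we use the twist (Proposition \ref{twist}), and on the image of $a$ we use the cotwist (Proposition \ref{cotwist}). Nothing is assumed spherical unless we say so.

\subsection{The twist}

\begin{prop}\label{twist}
\leavevmode
\begin{itemize}
\item[(i)] There is a morphism $\omega\colon t_p\to t_gt_f$ which is invertible if and only if $g\kappa f^R=0$.
\item[(ii)] Suppose $\kappa f^R=0$. Then $b^Lp^R\simeq g^Rt_f$, and $p$ is balanced at $(y,bx)$ if and only if $g$ is balanced at $(t_fy,x)$.
\end{itemize}
\end{prop}

\begin{proof}
From \eqref{sod} we get a triangle
\begin{equation}\label{pR}
af^R\to p^R\to bb^Lp^R .
\end{equation}
The counit of $f$ factors as $ff^R\to pp^R\to\id$. The octahedral axiom gives a morphism of triangles
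\begin{equation}\label{octa}
\begin{CD}
ff^R@>>>pp^R@>{p\pi p^R}>>gb^Lp^R\\
@| @VV{\varepsilon_p}V @VV{e}V\\
ff^R@>>>\id@>>>t_f
\end{CD}
\end{equation}
and a triangle $t_p[-1]\xrightarrow{\partial'}gb^Lp^R\xrightarrow{e}t_f\to t_p$, with $\partial'=p\pi p^R\circ\partial_p$.

Apply the transformation $b^R\eta_p\colon b^R\to g^Rp$ to \eqref{pR}, and compose the result with $g^R$ applied to \eqref{octa}. We obtain a morphism of triangles
\[
\begin{CD}
b^Raf^R@>>>g^R@>>>b^Lp^R\\
@VV{\theta f^R}V @| @VV{\lambda}V\\
g^Rff^R@>>>g^R@>>>g^Rt_f .
\end{CD}
\]
The middle map is the identity by the triangle identity for $p$, and $\lambda$ is adjoint to $e$. By the five lemma, $\lambda$ is invertible if and only if $\theta f^R$ is, that is, if and only if $\kappa f^R=0$. In the same way, $g\lambda$ is invertible if and only if $g\kappa f^R=0$.

Since $e=\varepsilon_gt_f\circ g\lambda$, we can choose $\omega$ giving a morphism of triangles
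\[
\begin{CD}
t_p[-1]@>{\partial'}>>gb^Lp^R@>{e}>>t_f@>>>t_p\\
@VV{\omega[-1]}V @VV{g\lambda}V @| @VV{\omega}V\\
t_gt_f[-1]@>{\partial_gt_f}>>gg^Rt_f@>>>t_f@>>>t_gt_f .
\end{CD}
\]
Then $\omega$ is invertible if and only if $g\lambda$ is, which proves (i).

If $\kappa f^R=0$, both $\lambda$ and $\omega$ are invertible. Hence $w\mapsto b(w\circ\lambda)\circ\pi$ is a bijection $\Hb(g^Rt_fy,x)\to\Hb(p^Ry,bx)$. The last diagram gives
\[
\beta_p\bigl(b(w\circ\lambda)\circ\pi\bigr)=g(w)\circ g\lambda\circ\partial'=\beta_g(w)\circ\omega[-1],
\]
which proves (ii).
\end{proof}

\subsection{The cotwist}

Restrict the triangle $c_p\to\id\to p^Rp$ along $a$ and $b$ on both sides. We find
\[
a^Rc_pa\simeq c_f,\qquad b^Rc_pa\simeq\kappa,\qquad a^Rc_pb\simeq f^Rg[-1],\qquad b^Rc_pb\simeq c_g,
\]
with $\sigma_f=a^R\sigma_pa$ and $\sigma_g=b^R\sigma_pb$. In matrix notation,
\begin{equation}\label{matrix}
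C_P=\begin{pmatrix}C_M&K\\ \RHom_{\cC}(M,N)[-1]&C_N\end{pmatrix}.
\end{equation}

\begin{prop}\label{cotwist}
\leavevmode
\begin{itemize}
\item[(i)] For $y\in\D(\cC)$ and $x\in\D(\cA)$, any two of the following imply the third: $p$ is balanced at $(y,ax)$; $f$ is balanced at $(y,x)$; $\Hb(p^Ry,b\kappa x)=0$.
\item[(ii)] If $p$ is spherical, then $f$ is balanced if and only if $g\kappa=0$.
\item[(iii)] If $p$ is spherical, then $g$ has a left adjoint, and $g$ satisfies \textup{(S4)} if and only if $\kappa f^R=0$.
\end{itemize}
\end{prop}

\begin{proof}
(i) As $f^R=a^Rp^R$ and $\sigma_f=a^R\sigma_pa$, the map $\alpha_f$ is the composition
\[
\Hb(y,pax)\xrightarrow{\alpha_p}\Hb(p^Ry,c_pax[1])\xrightarrow{a^R}\Hb(f^Ry,c_fx[1]).
\]
By \eqref{restrict}, the second map is bijective if and only if $\Hb(p^Ry,b\kappa x)=0$.

(ii) The map $\beta_p$ identifies $\Hb(p^Ry,b\kappa x)$ with $\Hb(t_py[-1],g\kappa x)$. Since $t_p$ is an equivalence, these spaces vanish for all $y,x$ if and only if $g\kappa=0$. Now apply (i).

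(iii) The left adjoint is $g^L=b^Lp^L$, with unit $\id\to pp^L\xrightarrow{p\pi p^L}gg^L$. By naturality of $\sigma_p$, the morphism in (S4) for $g$ is the composition
\[
b^Rp^R\longrightarrow b^Rc_pp^L[1]\xrightarrow{\,b^Rc_p\pi p^L[1]\,}b^Rc_pbb^Lp^L[1].
\]
The first arrow is $b^R$ applied to the isomorphism (S4) for $p$. By \eqref{sod}, the second is invertible if and only if $\kappa a^Rp^L=0$. As $p^R\simeq p^Lt_p[-1]$ and $t_p$ is an equivalence, this is the same as $\kappa f^R=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{cotwist}, conditions (1) and (3) give $g\kappa=0$, while (2) and (3) give $\kappa f^R=0$. So (1), (2), (3) imply (4). Either vanishing alone gives $t_p\simeq t_gt_f$ by Proposition \ref{twist}(i), which proves the last assertion of the theorem.

Now assume (4) and two of (1), (2), (3). Two of the three twists are equivalences and $t_p\simeq t_gt_f$, so the third is an equivalence too. By Lemma \ref{criterion}, it remains to prove that the third functor is balanced.

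If $g$ and $p$ are spherical, then $f$ is balanced by Proposition \ref{cotwist}(ii).

If $f$ and $p$ are spherical, then $g$ is balanced by Proposition \ref{twist}(ii), because $t_f$ is essentially surjective.

If $f$ and $g$ are spherical, then $p$ is balanced at all $(y,bx)$ by Proposition \ref{twist}(ii). The same proposition and the bijectivity of $\beta_g$ give, for $x\in\D(\cA)$,
\[
\Hb(p^Ry,b\kappa x)\simeq\Hb(g^Rt_fy,\kappa x)\simeq\Hb(t_gt_fy[-1],g\kappa x)=0 .
\]
So $p$ is balanced at all $(y,ax)$ by Proposition \ref{cotwist}(i). By \eqref{sod}, every object of $\D(\cR)$ is an extension of objects in the images of $a$ and $b$. Hence $p$ is balanced.

Finally, suppose that all four conditions hold. The connecting map of the triangle $\kappa\to b^Ra\xrightarrow{\theta}g^Rf$ lies in
\[
\Hom(g^Rf,\kappa[1])\simeq\Hom(g^Lt_gf[-1],\kappa[1])\simeq\Hom(t_gf[-1],g\kappa[1])=0 .
\]
Therefore $\theta$ splits.
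\end{proof}

\begin{rmk}
When the four conditions hold, the structure morphisms of \eqref{matrix} can be read off from the bimodule maps $P\otimes_{\cC}P^\vee[-1]\to C_P\to\cR$. The first map is invertible on the lower left entry. So the two actions of $\varphi$ on that entry are given by $\theta$, composition of morphisms, and $\sigma$, as in \cite{Bar20}. The second map is a split monomorphism on the upper right entry. So the other two actions are $C_M\otimes_{\cA}\varphi\to\varphi\to K$ and $\varphi\otimes_{\cB}C_N\to\varphi\to K$.
\end{rmk}

\subsection{The converse}

\begin{thm}\label{converse}
\leavevmode
\begin{itemize}
\item[(i)] Suppose that $P$ is spherical and $K$ is invisible. If one of $\cA,\cB,\cC$ is co-Hopfian, then $M$ and $N$ are spherical.
\item[(ii)] If $\cC$ is not co-Hopfian, there exist $\cA,\cB$ and $\cC$-perfect bimodules $M,N$, neither of them spherical, whose canonical gluing is spherical.
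\end{itemize}
\end{thm}

\begin{proof}
(i) By Theorem \ref{main}, it is enough to show that one of $f,g$ is spherical. By Proposition \ref{cotwist}(iii), $g$ has a left adjoint and satisfies (S4). If $\cC$ or $\cB$ is co-Hopfian, Lemma \ref{onesided} shows that $t_g$ or $c_g$, respectively, is an equivalence. Then $g$ is spherical by Theorem \ref{AL}.

Suppose that $\cA$ is co-Hopfian. Since $pb\kappa=g\kappa=0$, we have $c_pb\kappa\simeq b\kappa$. As $c_p$ is an equivalence,
\[
\Hb(c_pax,b\kappa x')\simeq\Hb(ax,b\kappa x')=0\qquad\text{for all }x,x'\in\D(\cA).
\]
By \eqref{restrict}, $c_f=a^Rc_pa$ is fully faithful. It preserves compactness, because $a$, $c_p$ and $a^R$ have continuous right adjoints. Hence it is an equivalence. Since $f$ is balanced by Proposition \ref{cotwist}(ii), it is spherical by Lemma \ref{criterion}.

(ii) Let $s$ be a fully faithful tensor endofunctor of $\D(\cC)$ which preserves compactness and is not an equivalence. Its right adjoint $r$ is a tensor functor, it is not an equivalence, and $rs\simeq\id$. Applying Proposition \ref{tensor} to $s$ and to $r$, we get functors $f$ and $g$ with $t_f\simeq s[2]$ and $t_g\simeq r[2]$. Neither is spherical.

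The same proposition shows that $f$ is balanced. By adjunction, $r\colon\Hb(sy,z)\to\Hb(rsy,rz)$ is bijective for all $y,z$, so $g$ is balanced at all pairs $(t_fy,x)$. Let $p$ be the canonical gluing, so that $\kappa=0$. Propositions \ref{twist}(ii) and \ref{cotwist}(i) show that $p$ is balanced, and $t_p\simeq rs[4]\simeq[4]$. By Lemma \ref{criterion}, $p$ is spherical.
\end{proof}

\begin{ex}\label{shift}
Let $\cC$ be the disjoint union of copies of $k$ indexed by $\mathbb N$, and let $s$ raise the index by one. In the proof of (ii), $\cA$ and $\cB$ are then the path categories of the one-sided infinite linear quiver with its two orientations. The bimodules $M$ and $N$ consist of the simple modules, which have two-term projective resolutions. So the converse fails even when the bimodules are perfect on both sides and all morphism spaces are finite dimensional.
\end{ex}

\begin{rmk}
For a smooth and proper category, the image of a fully faithful endofunctor is admissible, and by additivity its orthogonal has vanishing Hochschild homology. Such a category is therefore co-Hopfian unless it has a non-zero admissible subcategory with vanishing Hochschild homology. In particular, (i) applies when one source is $\D(k)$, and when the target is a connected smooth projective variety with trivial canonical bundle. For arbitrary smooth projective varieties the co-Hopfian property is discussed in \cite[\S6]{CS11}; we do not pursue it here.
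\end{rmk}

\subsection{More than two functors}

Let $\cR$ be a dg-category whose objects are partitioned into full subcategories $\cA_1,\dots,\cA_n$, with no morphisms from $\cA_i$ to $\cA_j$ for $i<j$. Let $P\in\D(\cR\text{-}\cC)$ be $\cC$-perfect, with functor $p$. For $I\subset\{1,\dots,n\}$, let $P_I$ be its restriction to the objects of the $\cA_i$ with $i\in I$, and put $M_i=P_{\{i\}}$. For $i<j$, the bimodule $P_{\{i,j\}}$ is a gluing of $M_i$ and $M_j$, and we denote its defect by $K_{ij}$.

\begin{thm}\label{many}
\leavevmode
\begin{itemize}
\item[(i)] If all $M_i$ are spherical, the following are equivalent: every $K_{ij}$ is invisible; every $P_{\{i,j\}}$ is spherical; every $P_I$ is spherical. In this case $t_P\simeq t_{M_n}\circ\dots\circ t_{M_1}$.
\item[(ii)] Suppose that $p$ is spherical and conservative, and that at least $n-1$ of the $M_i$ are spherical. Then all $M_i$ are spherical and all $K_{ij}$ vanish.
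\end{itemize}
\end{thm}

\begin{proof}
Let $a_i$ denote induction from $\cA_i$, and put $f_i=pa_i$ and $t_i=t_{f_i}$. The functor of $K_{ij}$ is $\kappa_{ij}=a_j^Rc_pa_i$.

(i) The first two conditions are equivalent by Theorem \ref{main}, and the third implies the second. Assume the first. It passes to subsets, so it suffices to treat $P$ itself. We prove by induction on $n$ that $p$ is spherical with twist $t_n\cdots t_1$, and that $p^R$ is an iterated extension of the functors $a_if_i^Rt_{i-1}\cdots t_1$.

The case $n=1$ is clear. For $n>1$, view $p$ as a gluing of the functor $f$ of $P_{\{1,\dots,n-1\}}$ and $g=f_n$. Its defect satisfies $\kappa a_i\simeq\kappa_{in}$ for $i<n$. Thus $g\kappa$ kills all representable modules, and $g\kappa=0$. By induction, $\kappa f^R$ is an iterated extension of the functors $\kappa_{in}f_i^Rt_{i-1}\cdots t_1$, which vanish. So Theorem \ref{main} shows that $p$ is spherical with twist $t_nt_f$. The description of $p^R$ follows from \eqref{pR} and Proposition \ref{twist}(ii).

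(ii) First let $n=2$. If $f$ is spherical, then $pb\kappa=0$ by Proposition \ref{cotwist}(ii), so $\kappa=0$. If $g$ is spherical, then $\kappa a^Rp^L=0$ by the proof of Proposition \ref{cotwist}(iii). Taking right adjoints gives $pa_*\kappa^R=0$, so again $\kappa=0$. In both cases the other functor is spherical by Theorem \ref{main}.

For $n>2$, one of $M_1,M_n$ is spherical. View $P$ as a gluing of this bimodule with the restriction to the other indices. By the case $n=2$, the defect vanishes and that restriction is spherical. It is also conservative, since induction from a full subcategory is fully faithful. We conclude by induction on $n$.
\end{proof}

\section{Examples}

\subsection{Spherical objects}

Let $E_1,E_2\in\D(\cC)$ be non-zero compact objects, glued along $\theta\colon V\to\RHom_{\cC}(E_2,E_1)$. Here $\cA=\cB=k$, so each of the conditions $g\kappa=0$ and $\kappa f^R=0$ forces $K=0$. If the $E_i$ are spherical, the glued functor is therefore spherical only when $\theta$ is a quasi-isomorphism. Conversely, suppose that the glued functor is spherical. By Proposition \ref{cotwist} and Theorem \ref{converse}, $E_1$ defines a spherical functor if and only if $E_2$ does, if and only if $\theta$ is a quasi-isomorphism.

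With more objects the picture changes. In the next two examples $k=\mathbb C$. Recall that restriction to a divisor $Z\subset X$ is spherical, with cotwist $-\otimes\cO_X(-Z)$ and twist $-\otimes\cO_Z(-Z)[2]$, see \cite{Add16}. A full exceptional collection of line bundles on $X$ presents this functor as a gluing, and the defect of a pair $(L,L')$ is $\RHom_X(L,L'(-Z))$. If $Z$ is a smooth curve of genus one, the restrictions $L|_Z$ are spherical objects.

\begin{ex}\label{blowup}
Let $Z\subset\mathbb P^2$ be a smooth cubic. The defects of the collection $\cO,\cO(1),\cO(2)$ vanish, so
\[
t_{\cO_Z}\,t_{\cO_Z(1)}\,t_{\cO_Z(2)}\simeq-\otimes\cO_Z(-3)[2].
\]
Let $X$ be the blow-up of a point not on $Z$, with exceptional curve $E$ and hyperplane class $H$. The restriction $p$ from $X$ to $Z$ still has twist $-\otimes\cO_Z(-3)[2]$. Consider the decomposition into three components
\[
\D^{\mathrm b}(X)=\bigl\langle\,\langle\cO\rangle,\ \langle\cO(E)\rangle,\ \langle\cO(H),\cO(2H)\rangle\,\bigr\rangle .
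\]
The restriction of $p$ to each component is spherical; for the last one this holds because its defect $H^\bullet(X,\cO(-2H))$ vanishes. However, the composition of the three twists is
\[
t_{\cO_Z}\circ t_{\cO_Z}\circ\bigl(t_{\cO_Z(1)}t_{\cO_Z(2)}\bigr)\simeq t_{\cO_Z}\circ t_p\not\simeq t_p .
\]
\end{ex}

\begin{rmk}
No two conditions of Theorem \ref{main} imply the other two. For (1), (2), glue two spherical objects along a map that is not a quasi-isomorphism. For (1), (4) and for (2), (4), take the canonical gluing of a spherical and a non-spherical functor. For (3), (4), use Example \ref{shift}. In Example \ref{blowup}, the pairs $(\cO,\cO(E))$ and $(\cO(E),\cO(2H))$ have the non-zero defects $H^\bullet(X,\omega_X)$ and $H^\bullet(X,\cO(-H-E))$. So splitting off $\cO$ gives (2), (3) without (4), and splitting off $\cO(2H)$ gives (1), (3) without (4). In these last two cases the twist factors, although the hypothesis of \cite{HLS16} fails.
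\end{rmk}

\begin{ex}\label{halphen}
Let $X$ be a Halphen surface of index $m\geq4$ obtained by blowing up nine distinct points of $\mathbb P^2$, see \cite[\S2]{CD12}. It has a genus one fibration with a smooth fibre $Z\in|-mK_X|$. The normal bundle of $Z$ is trivial, so restriction to $Z$ has twist $[2]$. The full exceptional collection
\[
\cO,\ \cO(E_1),\dots,\cO(E_9),\ \cO(H),\ \cO(2H)
\]
restricts to twelve line bundles $L_i$ whose degrees are divisible by $m$. We claim that $[2]$ is not in the group generated by the $t_{L_i}$.

The group $G=Z\times\operatorname{Pic}^0(Z)$ is normal in $\operatorname{Aut}\D^{\mathrm b}(Z)$ \cite{Orl02}, and modulo $G$ the twist $t_L$ depends only on $\deg L$. On pairs (rank, degree), $t_L$ acts as $T^{\deg L}UT^{-\deg L}$, where $U(r,d)=(r-d,d)$ and $T(r,d)=(r,d+r)$. For $m\geq4$, the ping-pong lemma shows that $U$ and $T^m$ freely generate a free group. Hence so do the elements $T^{mj}UT^{-mj}$ for $j\in\mathbb Z$. A word in the $t_{L_i}$ which acts trivially on rank and degree therefore lies in $G$. The shift $[2]$ acts trivially on rank and degree, but it is not in $G$.
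\end{ex}

\subsection{\texorpdfstring{$\mathbb P$-objects}{P-objects}}

Let $E$ be a $\mathbb P^n$-object, so that $\Hb(E,E)=k[t]/t^{n+1}$ with $\deg t=2$. Its $\mathbb P$-twist is the twist around the spherical functor $-\otimes_{k[t]}E$. It is also the twist around a spherical functor with source $\D(k[\epsilon]/\epsilon^2)$, $\deg\epsilon=-1$, namely the restriction of the first to the localising subcategory generated by the module $k$. See \cite{Seg18,HK19} and \cite[\S4.2]{Bar20}.

We have $x\otimes_{k[t]}E\simeq0$ if and only if $t$ acts invertibly on $H^\bullet(x)$. Indeed, $k[t^{\pm1}]\otimes_{k[t]}E\simeq0$ because $t$ is nilpotent on $E$. Conversely, $\RHom(E,x\otimes_{k[t]}E)$ is the cone of $t^{n+1}$ acting on $x$. The same argument applies to $E^\vee$ and left modules.

Corollary \ref{classification} now distinguishes the two models. In the $k[\epsilon]/\epsilon^2$-model the functors are conservative, so two $\mathbb P$-objects have exactly one spherical gluing. In the $k[t]$-model their spherical gluings are parametrised by the isomorphism classes of objects of $\D(k[t_1^{\pm1},t_2^{\pm1}])$. Each of them realises the composition of the two $\mathbb P$-twists.

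\appendix
\section{Tensor dg-categories}

We apply Segal's tensor algebra construction \cite{Seg18} to an endofunctor that need not be invertible. Let $s$ be a tensor endofunctor of $\D(\cC)$, given by an h-projective bimodule $S$. Let $\cA=\bigoplus_{n\geq0}S^{\otimes_{\cC}n}$, a dg-category with the same objects as $\cC$. The augmentation $\cA\to\cC$ makes $\cC$ into a $\cC$-perfect $\cA$-$\cC$ bimodule. Let $f$ be its functor, so that $f^R$ is restriction along the augmentation.

\begin{prop}\label{tensor}
We have $t_f\simeq s[2]$. If $y\in\D(\cC)$ is such that $s\colon\Hb(y,z)\to\Hb(sy,sz)$ is bijective for all $z$, then $f$ is balanced at $(y,x)$ for all $x$.
\end{prop}

\begin{proof}
Let $u\colon\D(\cC)\to\D(\cA)$ be induction, so that $fu\simeq\id$. The exact sequence $0\to S\otimes_{\cC}\cA\to\cA\to\cC\to0$ gives a triangle
\[
us\xrightarrow{m}u\to f^R .
\]
We have $fm=0$, and the composition $\id\simeq fu\to ff^R\xrightarrow{\varepsilon}\id$ is the identity. So $\varepsilon$ is a split epimorphism with fibre $s[1]$, and $t_f\simeq s[2]$.

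By the standard resolution
\[
0\to\cA\otimes_{\cC}S\otimes_{\cC}\cA\to\cA\otimes_{\cC}\cA\to\cA\to0,
\]
every object of $\D(\cA)$ is a cone of a map between objects in the image of $u$. We may therefore assume $x=uz$. Put $w=u^Ruz=\bigoplus_{n\geq0}s^nz\simeq z\oplus sw$. The functor $f$ induces a commutative diagram with exact rows
\[
\begin{CD}
\Hb(sy[1],w)@>{\delta}>>\Hb(f^Ry,uz)@>>>\Hb(y,w)\\
@VVV @VV{f}V @VVV\\
\Hb(sy[1],z)@>{\delta'}>>\Hb(ff^Ry,z)@>>>\Hb(y,z),
\end{CD}
\]
whose outer vertical maps come from the projection $w\to z$. The bottom row is short exact, and precomposition with $\varepsilon$ splits it.

The top row continues with $m^*\colon\Hb(y,w)\to\Hb(sy,w)$, which is $s$ followed by the inclusion of the summand $sw\subset w$. By hypothesis, $m^*$ is injective with image $\Hb(sy,sw)$. Hence $\delta$ is surjective, and its kernel is the kernel of the surjective left vertical map. So $f$ maps $\Hb(f^Ry,uz)$ isomorphically onto the image of $\delta'$. This image is complementary to $\Hb(y,z)\circ\varepsilon$, and therefore $\mu_f$ is bijective at $(y,uz)$.
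\end{proof}

\end{document}
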